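\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathtools,amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Ground state energy of strongly interacting dense Fermi gases without bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournais, Ruba and Solovej determined, up to an error $o(N^{1-\alpha-\frac1d})$, the ground state energy of $N$ fermions on the unit torus of dimension $d\geq2$ with a pair potential $N^{-\alpha}v$ of positive type, in the strongly interacting regime $\alpha<1-\frac2d$. We give a short, self-contained proof of their theorem. The trial state is the plane wave Slater determinant multiplied by a Boltzmann weight of the interaction. Its energy is controlled by its norm, and the norm is estimated by differentiating one determinant. The argument uses no second quantization, and it applies to all particle numbers, not only to closed shells.
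\end{abstract}

\section{Introduction}

The ground state energy of an interacting Fermi gas is best understood at the two ends of the density scale. For dilute gases we refer to \cite{LSS05,LS24}. At high density, the Hartree--Fock approximation to the energy of jellium was justified in \cite{GS94}, and much of the later work concerns a growing number of particles in a box of fixed size. The purpose of this note is to simplify the proof of one result in that setting, due to Fournais, Ruba and Solovej \cite{FRS}.

Let $\T^d=(\R/\Z)^d$ with $d\geq2$. The Hamiltonian of $N$ spinless fermions with pair potential $v$ and coupling constant $\lambda>0$ is
\begin{equation}
H_N=\sum_{j=1}^N(-\Delta_j)+\lambda\sum_{1\leq i<j\leq N}v(x_i-x_j),
\label{eq:H}
\end{equation}
acting on the space $\mathcal H_N$ of antisymmetric functions in $L^2((\T^d)^N)$. We write $E_N$ for its ground state energy. The two sums in \eqref{eq:H} have comparable size in the mean field scaling $\lambda=N^{-1+\frac2d}$. The gas is called strongly interacting if $\lambda N^{1-\frac2d}\to\infty$. For $\lambda=N^{-\alpha}$, the choice made in \cite{FRS}, this means $\alpha<1-\frac2d$.

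Let $T_N$ be the minimum of $\sum_{p\in B}|p|^2$ over $N$-element sets $B\subset(2\pi\Z)^d$, and put
\begin{equation}
E_N^{(0)}=T_N+\frac{\lambda N^2}{2}\int_{\T^d}v-\frac{\lambda N}{2}v(0).
\end{equation}
The starting point is the following pair of bounds from \cite[Proposition 1]{FRS}, which we recover along the way.

\begin{prop}\label{prop:easy}
If the Fourier coefficients of $v$ satisfy \eqref{eq:ass} below, then
\begin{equation}
0\leq E_N-E_N^{(0)}\leq c\,\lambda N^{1-\frac1d}\sum_{k}|k|\widehat v(k),
\label{eq:easy}
\end{equation}
where $c$ depends only on $d$.
\end{prop}

The upper bound comes from first order perturbation theory, which is accurate for weak coupling; see \cite{HPR20} for $d=3$. In the mean field scaling, a correction of the same order as the right hand side of \eqref{eq:easy} appears. It was computed by approximate bosonization in \cite{BNPSS20,BNPSS21,BPSS23} and \cite{CHN23} for $d=3$, and in \cite{CL26} for $d=2$. An upper bound in the thermodynamic limit was recently obtained in \cite{BLPS26}, and a lower bound for couplings slightly above the mean field value was proved in \cite{CHN24}. The main theorem of \cite{FRS} states that for strongly interacting gases the lower bound in \eqref{eq:easy} is attained up to $o(\lambda N^{1-\frac1d})$.

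The proof in \cite{FRS}, the only one we know of, also relies on bosonization. The Fourier modes of the density are split into pair creation, pair annihilation and remainder terms, and an auxiliary bosonic Fock space is mapped into $\mathcal H_N$. An induction on the number of bosons shows that this map is almost isometric. One then checks that it almost intertwines a quadratic Hamiltonian with a part of $H_N$, and that the rest of $H_N$ is negligible.

Here the density modes are left intact, as commuting multiplication operators. Up to a constant, the interaction is a multiple of a nonnegative function $w$ of the positions. Apart from a momentum cutoff in $w$, our trial state is
\begin{equation}
\e^{-tw/2}\psi_0,
\label{eq:trial}
\end{equation}
where $\psi_0$ is a ground state of the free gas and $t$ is a large constant. Its kinetic energy is found by one integration by parts. By Jensen's inequality, the mean of $w$ in this state is at most $-t^{-1}\log Z$, where $Z$ is the squared norm of \eqref{eq:trial}. It therefore suffices to show that $Z$ does not decay exponentially in $t$, and this follows from the Gaussian character of density fluctuations in $\psi_0$. No approximate commutation relations or remainder operators occur. We also need no lattice point asymptotics, which is why all $N$ are allowed.

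The individual ingredients are not new. The state \eqref{eq:trial} is of Jastrow type \cite{J55}. Gaussian factors in the density modes go back to Bohm and Pines \cite{BP53} and Gaskell \cite{G61}, and Jastrow factors were used rigorously for dilute gases in \cite{LSS05,LS24}. Lemma \ref{lem:clt} is a case of the central limit theorem for determinantal point processes \cite{CL95,S02}, see \cite{DL21} for free fermions, and it is related to the multidimensional Szeg\H o theorem \cite{L75}. We prove it directly, by the standard device of differentiating the logarithm of a determinant. Lemma \ref{lem:Z} uses the Hubbard--Stratonovich transformation \cite{H59}. From \cite{FRS} we keep the decomposition \eqref{eq:split}, the sets $C_k$, and the idea of letting $N\to\infty$ before optimizing the trial state. Our contribution is to combine these into a short proof, which invokes no result of the cited papers. As in \cite{FRS}, we obtain no rate of convergence.

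\section{Statement of the main result}

Throughout, $k$ and $p$ denote points of $(2\pi\Z)^d$. We write $v(x)=\sum_k\widehat v(k)\e^{\ii kx}$ and assume that
\begin{equation}
\widehat v(0)\in\R,\qquad \widehat v(k)=\widehat v(-k)\geq0\ \text{ for }k\neq0,\qquad \sum_k|k|\widehat v(k)<\infty.
\label{eq:ass}
\end{equation}
Then $v$ is real, even and bounded, so $H_N$ is self-adjoint on the domain of the Laplacian in $\mathcal H_N$.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $v$ satisfy \eqref{eq:ass}. If $N\to\infty$ and $\lambda N^{1-\frac2d}\to\infty$, then
\begin{equation}
E_N=T_N+\frac{\lambda N^2}{2}\int_{\T^d}v-\frac{\lambda N}{2}v(0)+o\big(\lambda N^{1-\frac1d}\big).
\end{equation}
\end{thm}

The main theorem of \cite{FRS} (Theorem 2 there) is the special case in which $\lambda=N^{-\alpha}$ with $\alpha<1-\frac2d$, and $N$ is the number of lattice points in a ball $|p|\leq k_F$. For such $N$ we have $T_N=\sum_{|p|\leq k_F}|p|^2$.

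The version with spin described in \cite{FRS} can be deduced from Theorem \ref{thm:main}. Fix $q$, let $N=N_1+\dots+N_q$, and let $H_N$ act on $\mathcal H_{N_1}\otimes\dots\otimes\mathcal H_{N_q}$. A particle of spin $\sigma$ at $x$ and a particle of spin $\tau$ at $y$ now interact through $\lambda v_{\sigma\tau}(x-y)$, where $v$ is a real $q\times q$ matrix function with $v(-x)=v(x)^{\mathrm T}$.

\begin{cor}\label{cor:spin}
Let $d\geq2$. Suppose that $\widehat v(k)$ is positive semidefinite for $k\neq0$ and that $\sum_k|k|\|\widehat v(k)\|<\infty$. If $N\to\infty$, $\lambda N^{1-\frac2d}\to\infty$ and all $N_\sigma/N$ stay bounded away from zero, then
\begin{equation}
E_N=\sum_\sigma T_{N_\sigma}+\frac\lambda2\sum_{\sigma,\tau}N_\sigma N_\tau\int_{\T^d}v_{\sigma\tau}-\frac\lambda2\sum_\sigma N_\sigma v_{\sigma\sigma}(0)+o\big(\lambda N^{1-\frac1d}\big).
\label{eq:spin}
\end{equation}
\end{cor}

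\section{Proof}

We abbreviate $n=N^{1-\frac1d}$. Since $d\geq2$, we have $n\to\infty$ as $N\to\infty$. Let $\Lambda$ be a set containing exactly one point of each pair $\{k,-k\}$ with $k\neq0$. For $S\subset\Lambda$ define the functions
\begin{equation}
\rho_k=\sum_{j=1}^N\e^{\ii kx_j},\qquad w_S=\frac1n\sum_{k\in S}\widehat v(k)|\rho_k|^2\geq0
\end{equation}
on $(\T^d)^N$. The identity $\sum_{i,j}v(x_i-x_j)=\sum_k\widehat v(k)|\rho_k|^2$ gives
\begin{equation}
H_N-E_N^{(0)}=(-\Delta-T_N)+\lambda n\,w_\Lambda,
\label{eq:split}
\end{equation}
where $\Delta$ is the Laplacian in all variables. Both terms are nonnegative on $\mathcal H_N$, so $E_N\geq E_N^{(0)}$. It remains to prove that $E_N-E_N^{(0)}\leq o(\lambda n)$.

Choose a set $B$ of $N$ momenta with $\sum_{p\in B}|p|^2=T_N$, and let
\begin{equation}
\psi_0=\frac1{\sqrt{N!}}\det(\e^{\ii px_j})_{p\in B,\,1\leq j\leq N},\qquad
\langle G\rangle=\int_{(\T^d)^N}G\,|\psi_0|^2 .
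\end{equation}
Then $\|\psi_0\|=1$ and $-\Delta\psi_0=T_N\psi_0$. The density fluctuations in $\psi_0$ are governed by the sets
\begin{equation}
C_k=\{p\in B\mid p+k\notin B\}.
\end{equation}

\begin{lem}\label{lem:C}
There is a constant $c$, depending only on $d$, such that for all $k\neq0$
\begin{equation}
\langle|\rho_k|^2\rangle=|C_k|\leq cn|k|.
\end{equation}
\end{lem}

\begin{proof}
The function $\rho_k\psi_0$ is the sum over $p\in B$ of the Slater determinants in which $p$ is replaced by $p+k$. Those with $p\notin C_k$ vanish and the others are orthonormal. This proves the equality.

Let $k_F=\max_{p\in B}|p|$. By minimality, $B$ contains every $p$ with $|p|<k_F$. Hence $k_F=O(N^{\frac1d})$, and $B$ meets $O(n)$ lines parallel to a given coordinate axis. On each such line the points of $B$ are consecutive, by strict convexity of the ball. If $|k|=2\pi$, each line parallel to $k$ thus contains at most one point of $C_k$, so $|C_k|=O(n)$. Finally, $|C_{k+l}|\leq|C_k|+|C_l|$, because $p\in C_{k+l}$ implies $p\in C_k$ or $p+k\in C_l$. Every $k$ is a sum of at most $\sqrt d\,|k|/2\pi$ lattice vectors of length $2\pi$, and the inequality follows.
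\end{proof}

From now on $c$ is the constant of Lemma \ref{lem:C}. Using $\psi_0$ as a trial state in \eqref{eq:split} completes the proof of Proposition \ref{prop:easy}.

Let $P$ be the orthogonal projection in $L^2(\T^d)$ onto the span of the $\e^{\ii px}$ with $p\in B$, and let $Q=1-P$. If $f$ is a smooth function on $\T^d$, regarded as a multiplication operator, the Hilbert--Schmidt norm of $QfP$ satisfies
\begin{equation}
\|QfP\|_\HS^2=\sum_{k}|C_k||\widehat f(k)|^2\leq cn\sum_k|k||\widehat f(k)|^2\leq cn\|\nabla f\|_2^2 .
\label{eq:HS}
\end{equation}
This is all we need to see that density fluctuations are asymptotically Gaussian.

\begin{lem}\label{lem:clt}
Let $g$ be a fixed smooth real function on $\T^d$ with $\int g=0$. As $N\to\infty$,
\begin{equation}
\Big\langle\exp\Big(\frac{\ii}{\sqrt n}\sum_{j=1}^Ng(x_j)\Big)\Big\rangle
=\exp\Big(-\frac1{2n}\|QgP\|_\HS^2+O(n^{-\frac12})\Big).
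\label{eq:clt}
\end{equation}
\end{lem}

\begin{proof}
Implicit constants may depend on $g$ and $d$, but not on $N$ or $s$. For $0\leq s\leq n^{-\frac12}$ consider the operator $A_s=P\e^{\ii sg}P$ on $\Ran P$. The scalar product of two Slater determinants is the determinant of the scalar products of their orbitals, so
\begin{equation}
\big\langle\e^{\ii s\sum_jg(x_j)}\big\rangle=\det A_s .
\end{equation}
We have $\|A_s-1\|\leq s\|g\|_\infty$. For large $N$ the operator $A_s$ is therefore invertible, with $\|A_s^{-1}-1\|=O(s)$. Jacobi's formula and $A_s'=\ii Pg(P+Q)\e^{\ii sg}P$ give
\begin{equation}
\frac{d}{ds}\log\det A_s=\tr(A_s'A_s^{-1})=\ii\tr(PgP)+\ii\tr\big(PgQ\cdot Q\e^{\ii sg}PA_s^{-1}\big).
\label{eq:jacobi}
\end{equation}
The first term vanishes, since $\tr(PgP)=N\int g=0$. For the second, let $r_s=\e^{\ii sg}-1-\ii sg$. As $QP=0$,
\begin{equation}
Q\e^{\ii sg}PA_s^{-1}=\ii s\,QgP+\ii s\,QgP(A_s^{-1}-1)+Qr_sPA_s^{-1}.
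\label{eq:expand}
\end{equation}
The gradient $\nabla r_s=\ii s(\e^{\ii sg}-1)\nabla g$ is $O(s^2)$. By \eqref{eq:HS}, the last two terms in \eqref{eq:expand} have Hilbert--Schmidt norm $O(s^2\sqrt n)$, while $\|PgQ\|_\HS=O(\sqrt n)$. The Cauchy--Schwarz inequality in \eqref{eq:jacobi} now yields
\begin{equation}
\frac{d}{ds}\log\det A_s=-s\|QgP\|_\HS^2+O(s^2n).
\end{equation}
Integrating from $0$, where $A_0=1$, to $n^{-\frac12}$ proves \eqref{eq:clt}.
\end{proof}

Next we bound the norm of the trial state from below. For $t>0$ let
\begin{equation}
L(t)=\sum_{k\in\Lambda}\log\big(1+ct|k|\widehat v(k)\big).
\end{equation}
Since $\log(1+x)\leq x$, assumption \eqref{eq:ass} and dominated convergence show that $L(t)$ is finite and that
\begin{equation}
\lim_{t\to\infty}L(t)/t=0.
\label{eq:sublinear}
\end{equation}

\begin{lem}\label{lem:Z}
For every $t>0$ and every finite $S\subset\Lambda$,
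\begin{equation}
\liminf_{N\to\infty}\,\langle\e^{-tw_S}\rangle\geq\e^{-L(t)}.
\end{equation}
\end{lem}

\begin{proof}
Let $a_k,b_k$, $k\in S$, be independent standard normal variables, denote their expectation by $\E$, and put
\begin{equation}
g(x)=\sum_{k\in S}\sqrt{2t\widehat v(k)}\,(a_k\cos kx+b_k\sin kx).
\end{equation}
For fixed positions, $n^{-\frac12}\sum_jg(x_j)$ is a centered normal variable with variance $2tw_S$, because $\sum_j\cos kx_j=\re\rho_k$ and $\sum_j\sin kx_j=\im\rho_k$. Hence
\begin{equation}
\langle\e^{-tw_S}\rangle=\E\,\re\Big\langle\exp\Big(\frac{\ii}{\sqrt n}\sum_{j=1}^Ng(x_j)\Big)\Big\rangle .
\label{eq:gauss}
\end{equation}
By \eqref{eq:HS} we have $n^{-1}\|QgP\|_\HS^2\leq ct\sum_{k\in S}|k|\widehat v(k)(a_k^2+b_k^2)$. The integrand in \eqref{eq:gauss} is at least $-1$, so Fatou's lemma and Lemma \ref{lem:clt} give
\begin{align}
\liminf_{N\to\infty}\,\langle\e^{-tw_S}\rangle
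&\geq\E\exp\Big(-\frac{ct}2\sum_{k\in S}|k|\widehat v(k)(a_k^2+b_k^2)\Big)\nonumber\\
&=\prod_{k\in S}\frac1{1+ct|k|\widehat v(k)}\geq\e^{-L(t)}.\qedhere
\end{align}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and a finite set $S\subset\Lambda$. The function $F=\e^{-tw_S/2}$ is smooth and symmetric, so $F\psi_0$ is an admissible trial state. Its squared norm is $Z=\langle\e^{-tw_S}\rangle$. Integrating the identity
\begin{equation}
|\nabla(F\psi_0)|^2=|\nabla F|^2|\psi_0|^2+\re\,\nabla(F^2\overline{\psi_0})\cdot\nabla\psi_0
\end{equation}
by parts, we get $\|\nabla(F\psi_0)\|^2=\langle|\nabla F|^2\rangle+T_NZ$. Therefore \eqref{eq:split} and $F^2\leq1$ imply
\begin{equation}
\frac{E_N-E_N^{(0)}}{\lambda n}\leq\frac{\langle|\nabla F|^2\rangle}{\lambda nZ}+\frac{\langle w_S\,\e^{-tw_S}\rangle}{Z}+\frac{\langle w_{\Lambda\setminus S}\rangle}{Z}.
\label{eq:three}
\end{equation}
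We bound the three terms in turn.

Let $M=\sum_{k\in S}|k|^2\widehat v(k)$. Since $|\nabla\rho_k|^2=N|k|^2$, the Cauchy--Schwarz inequality gives $|\nabla w_S|^2\leq4Mw_SN/n$. Hence
\begin{equation}
|\nabla F|^2\leq t^2M\,\frac Nn\,w_S\e^{-tw_S}\leq tM\,\frac Nn .
\end{equation}
As $n^2/N=N^{1-\frac2d}$, the first term in \eqref{eq:three} is at most $tM/(\lambda N^{1-\frac2d}Z)$. This tends to zero by Lemma \ref{lem:Z} and the assumption of strong coupling.

The second term is the mean of $w_S$ in the probability measure with density $Z^{-1}\e^{-tw_S}|\psi_0|^2$. The mean of $\e^{tw_S}$ in this measure equals $Z^{-1}$. By Jensen's inequality, the second term is at most $t^{-1}\log Z^{-1}$.

The third term is at most $cZ^{-1}\sum_{k\in\Lambda\setminus S}|k|\widehat v(k)$, by Lemma \ref{lem:C}.

Combining these bounds with Lemma \ref{lem:Z}, we obtain
\begin{equation}
\limsup\frac{E_N-E_N^{(0)}}{\lambda n}\leq\frac{L(t)}t+c\,\e^{L(t)}\sum_{k\in\Lambda\setminus S}|k|\widehat v(k).
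\end{equation}
The left hand side depends on neither $S$ nor $t$, and $L(t)$ does not depend on $S$. Let $S$ increase to $\Lambda$, and then let $t\to\infty$. By \eqref{eq:ass} and \eqref{eq:sublinear}, the right hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Let $\rho_{k,\sigma}$ be the sum of $\e^{\ii kx_j}$ over the particles of spin $\sigma$. As in \eqref{eq:split}, subtracting the explicit terms of \eqref{eq:spin} from $H_N$ leaves
\begin{equation}
\Big(-\Delta-\sum_\sigma T_{N_\sigma}\Big)+\frac\lambda2\sum_{k\neq0}\sum_{\sigma,\tau}\widehat v_{\sigma\tau}(k)\,\rho_{k,\sigma}\overline{\rho_{k,\tau}}.
\label{eq:spinsplit}
\end{equation}
The inner sum lies between $0$ and $\|\widehat v(k)\|\sum_\sigma|\rho_{k,\sigma}|^2$. Thus \eqref{eq:spinsplit} is nonnegative, and it is bounded above by a sum of $q$ operators of the form \eqref{eq:split}, one on each tensor factor, for the scalar potential with Fourier coefficients $\|\widehat v(k)\|$. These coefficients satisfy \eqref{eq:ass}, because $\widehat v(-k)=\overline{\widehat v(k)}$. By Theorem \ref{thm:main}, each of the $q$ operators has ground state energy $o(\lambda N^{1-\frac1d})$.
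\end{proof}

\end{document}
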